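\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\off}{\operatorname{off}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proof}{\smallskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medbreak}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\title{The Ultimate Rate of the Cyclic Jacobi Method:\\
Failure of Quadratic Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The row-cyclic Jacobi method diagonalizes a real symmetric matrix by
annihilating its off-diagonal entries in lexicographic order.
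Its convergence is commonly described as ultimately quadratic, but for
multiple eigenvalues this has been proved only when equal eigenvalues
end up in consecutive diagonal positions.
We show that the general statement is false.
For every spectrum with four eigenvalues of multiplicity at least three,
there is a matrix on which convergence is exactly linear.
For every spectrum of size $n\ge 24$ with eight double eigenvalues and no
other repetition, there is an open set of matrices with that spectrum on
which the order of convergence is exactly $\mu=1.8709\ldots$ and the
computed eigenvectors do not converge.
It follows from the first result that, in each dimension $n\ge12$, the
worst-case number of sweeps needed to reach accuracy $\delta$ is of order
$\log(1/\delta)$, even among matrices with simple spectrum.
\end{abstract}

\noindent{\bf MSC-class:} 65F15; 37N30.

\section{Introduction}

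Jacobi's method is the oldest algorithm still in use for the real symmetric
eigenvalue problem (\cite{GV}, \cite{FH}).
Given a symmetric $n\times n$ matrix $A=(a_{ij})$ and $i<j$, the
\textit{step with pivot} $(i,j)$ replaces rows $r_i,r_j$ by
$r_i\cos\theta+r_j\sin\theta$ and $-r_i\sin\theta+r_j\cos\theta$, and does
the same to the columns, where
\[ \tan2\theta=\frac{2a_{ij}}{a_{ii}-a_{jj}},\qquad |\theta|\le\pi/4, \]
and $\theta=0$ if $a_{ij}=0$.
The step annihilates $a_{ij}$ and lowers
$\off(A)^2=\sum_{i<j}a_{ij}^2$ by $a_{ij}^2$.
A \textit{sweep} of the \textit{row-cyclic method} performs the steps
$(1,2),\ldots,(1,n),(2,3),\ldots,(n-1,n)$.
We write $A_k=V_kAV_k^T$ for the matrix after $k$ sweeps, $V_k$ being the
product of the rotations. Arithmetic is exact throughout.

The method converges for every $A$ (\cite{FH}), and each sweep multiplies
$\off$ by at most a constant smaller than $1$ which depends only on $n$
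(\cite{HZ}). For simple spectrum, Henrici \cite{Henrici}, Sch\"onhage
\cite{Schonhage} and Wilkinson \cite{W62} proved that convergence is
ultimately \textit{quadratic}: $\off(A_{k+1})=O(\off(A_k)^2)$.
Van Kempen \cite{vK} proposed an extension to multiple eigenvalues, and
quadratic convergence is often quoted with no hypothesis on the spectrum
(as in \cite{GV}).
The complete proof, due to Hari \cite{Hari91}, assumes that diagonal entries
approaching the same eigenvalue occupy consecutive positions.
Variants which sort the diagonal, such as de Rijk's, are designed to bring
this about (see \cite{Hari25}). The row-cyclic method is not.

It is well understood why the hypothesis enters the proof: between two nearly
equal diagonal entries the angle may be large, and a large rotation may
refill an entry which was just annihilated.
This can spoil the estimate for one sweep.
To our knowledge it has remained undecided whether it can happen
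indefinitely along a single run, so as to change the ultimate rate.
We show that it can.

For a real diagonal matrix $\Lambda$, let $\Mm_\Lambda$ be the manifold of
symmetric matrices similar to $\Lambda$. Two constants appear in our results.
Let $\tau\approx0.340$ be the root in $(1/4,4/9)$ of
\begin{equation}
(1-2\tau^2)(1+\tau-2\tau^2)=2\tau(1-\tau^2)(2-\sqrt\tau).
\label{eq:tau}
\end{equation}
(On this interval the left side decreases, the right side increases, and
their difference changes sign.)
Let $\lambda=1.08145\ldots$ be the positive root of
$\lambda^{22}=\lambda^6+4$. Set
\[ \rho=\tau^{9/4}\approx0.088,\qquad \mu=\lambda^8=1.8709\ldots \]

\begin{theo}
\label{theo:linear}
Suppose that $\Lambda$ has at least four eigenvalues of multiplicity at least
three. There exist $A\in\Mm_\Lambda$ and $C_1,C_2>0$ such that
\[ C_1\rho^k\le\off(A_k)\le C_2\rho^k\qquad\text{for all }k\ge0. \]
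\end{theo}

Thus the method need not even be superlinear.
A milder slowdown requires only double eigenvalues, and it has positive
probability when the eigenvector matrix is drawn from Haar measure.

\begin{theo}
\label{theo:open}
Let $n\ge24$ and suppose that $\Lambda$ has $8$ double and $n-16$ simple
eigenvalues. There are a nonempty open set $\Uu\subset\Mm_\Lambda$ and
$C_1,C_2>0$ such that the following hold for all $A\in\Uu$.
\begin{enumerate}[(a)]
\item For all $k\ge1$, $\;C_1\mu^k\le\log(1/\off(A_k))\le C_2\mu^k$.
In particular, $\off(A_{k+1})/\off(A_k)^2$ is unbounded.
\item The sequence $(V_k)$ does not converge.
\end{enumerate}
\end{theo}

The column-cyclic method produces the same matrices $A_k$, and the one-sided
Jacobi method for the singular values of $B$ performs the rotations of the
two-sided method for $B^TB$. Both are therefore covered, provided that they
do not sort.

Section 2 contains two standard tools: Wilkinson's description of almost
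diagonal matrices with multiple eigenvalues \cite{W68}, and the rearrangement
of commuting steps (\cite{Hansen}, \cite{LP}).
It also shows that linear convergence requires two multiple eigenvalues in
interlacing positions.

In Section 3 we magnify $\Mm_\Lambda$ near a diagonal matrix.
A sweep becomes a homogeneous map composed of erasures and rotations.
With frozen angles these are the Jacobi operators of \cite{HZ}; here the
angles depend on the point.
We prove that a compact invariant set of the rescaled map is shadowed by a
true run, using the Lyapunov--Perron method together with the triangularization
from Oseledets' ergodic theorem (\cite{BP}, \cite{Oseledets}).
Section 4 constructs such a set and proves Theorem \ref{theo:linear}.

The proof of Theorem \ref{theo:open} is independent of Sections 3 and 4.
Mascarenhas \cite{Masc} observed that different entries decay at different
speeds. In Section 5 we assign an exponent to each entry and compare these
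exponents. In Section 6 we show that the relevant ones are attained.

\section{Local coordinates and stages}

Let $D=\diag(d_1,\ldots,d_n)\in\Mm_\Lambda$.
A \textit{cluster} is a level set of $i\mapsto d_i$.
A pair of distinct indices $i,j$ is \textit{inner} if $d_i=d_j$ and
\textit{outer} otherwise; the same words apply to entries and steps.
Let $E=E(A)$ be the vector of outer entries of $A$.
For a cluster $I$ with eigenvalue $d$, set
\[ b_j=(a_{ij})_{i\in I}\quad(j\notin I),\qquad
H_I(E)=\sum_{j\notin I}\frac{b_jb_j^T}{d_j-d}. \]

\begin{lemma}
\label{lemma:chart}
The map $A\mapsto E(A)$ is a chart of $\Mm_\Lambda$ near $D$.
In this chart $|A-D|=O(|E|)$, and the principal submatrix of $A$ on a
cluster $I$ is
\begin{equation}
A_{II}=d\,\mathrm{Id}+H_I(E)+O\Big(|E|\sum_{j\notin I}|b_j|^2\Big).
\label{eq:schur}
\end{equation}
\end{lemma}

\proof
The tangent space at $D$ consists of the matrices $KD-DK$ with $K$ skew,
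that is, of the symmetric matrices having only outer entries.
This gives the chart.
The matrix $A-d\,\mathrm{Id}$ has rank $n-|I|$, and its principal submatrix
$S$ on the complement of $I$ equals $\diag(d_j-d)+O(|E|)$, which is invertible.
The Schur complement of $S$ must then vanish:
$A_{II}-d\,\mathrm{Id}=BS^{-1}B^T$, where $B$ has columns $b_j$.
\qed

Denote the inverse of the chart by $\Psi$.
A run which starts near $D$ stays near $D$. Indeed, $\off$ does not increase,
each diagonal entry is within $\off(A)$ of the spectrum, and a step moves it
by at most $\off(A)$.
At an outer pivot $\{i,l\}$ the angle is small, and for $j\ne i,l$ the step
acts by
\begin{equation}
a_{ij}\ \longmapsto\ a_{ij}\,(1+O(|E|^2))+
\frac{a_{il}\,a_{lj}}{d_i-d_l}\,(1+O(|E|)),
\label{eq:outer}
\end{equation}
whether $i<l$ or $i>l$.

We now rearrange the steps. Split $\{1,\ldots,n\}$ into consecutive
\textit{groups} $G_0,\ldots,G_{g-1}$, and number the sweeps by $k\in\ZZ$.
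The step of sweep $k$ whose pivot joins $G_r$ to $G_s$ is assigned to
\textit{stage} $gk+r+s$.
In the \textit{stage order}, steps are sorted by stage and then
lexicographically. Thus stage $t$ treats, once each, the pairs with
$r+s\equiv t\pmod g$.

\begin{lemma}
\label{lemma:stages}
Take either all steps of nonnegative sweep or all steps of nonnegative stage.
Starting from the same matrix, execute them in row-cyclic order and in stage
order. Each step meets the same $2\times2$ pivot block in both runs.
Let $A_k$ be the matrix at the start of sweep $k$ in the first run and $B_t$
the matrix at the start of stage $t$ in the second.
Then finitely many of these steps lead from $B_{gk}$ to $A_k$, and from $A_k$
to $B_{g(k+1)}$. In particular,
\[ \off(B_{g(k+1)})\le\off(A_k)\le\off(B_{gk}). \]
\end{lemma}

\proof
Steps with disjoint pivots commute and do not affect each other's pivot
blocks. In both orders each index meets its partners in increasing order,
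sweep after sweep, so steps sharing an index are never exchanged.
Finally, a step of stage less than $gk$ belongs to a sweep before $k$, and a
step of a sweep before $k$ has stage less than $g(k+1)$.
\qed

The same rearrangement applies to the linear operations on $E$ which erase an
outer entry or rotate an inner pair by a prescribed angle, since these too
commute when their pivots are disjoint. As a first application we locate the
possible sources of slow convergence. Two clusters \textit{interlace} if there
are $i<j<i'<j'$ with $i,i'$ in one of them and $j,j'$ in the other.

\begin{prop}
\label{prop:sqrt}
If no two clusters of $D$ interlace, then $\off(A_2)=O(\off(A)^2)$ for
$A\in\Mm_\Lambda$ near $D$.
\end{prop}

\proof
By (\ref{eq:outer}), up to $O(|E|^2)$ the block of entries joining clusters
$I$ and $J$ undergoes only erasures and rotations, in the row-cyclic order of
$I\cup J$. Exchanging names if necessary, $I\cup J$ consists of three
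consecutive groups $I',J,I''$, one of which may be empty.
Sort the operations of sweeps $0$ and $1$ by stage, with $g=3$.
Stage $3$ erases $J\times I''$ and stage $4$ erases $I'\times J$.
The remaining operations of these stages are rotations within $I'$ or within
$I''$. So the linear operations send the block to zero.
\qed

\section{The limit sweep}

Define the \textit{limit step} on vectors $E$ as follows.
At an outer pivot it erases that entry.
At an inner pivot $(i,j)$ in a cluster $I$, it rotates the outer entries of
rows $i$ and $j$ by the Jacobi angle of $H_I(E)$ at $(i,j)$.
Let $F_0$ be the row-cyclic sweep of limit steps.
Call $E$ \textit{regular} if, during the computation of $F_0(E)$, the $i$-th
and $j$-th diagonal entries of $H_I$ differ at each inner pivot $(i,j)$.

\begin{lemma}
\label{lemma:limit}
Let $\eps F(\eps,E)$ be the vector of outer entries of the matrix obtained
from $\Psi(\eps E)$ by one sweep. If $E_0$ is regular, then $F$ and all angles
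of the sweep extend smoothly to a neighborhood of $(0,E_0)$, and
$F(0,\cdot)=F_0$.
\end{lemma}

\proof
It suffices to treat one step. An outer step is a smooth map of $E$ which
fixes $0$, and by (\ref{eq:outer}) its derivative there is the erasure.
At an inner step the angle is the Jacobi angle of
$\eps^{-2}(A_{II}-d\,\mathrm{Id})$.
By (\ref{eq:schur}) this matrix is smooth in $(\eps,E)$ and equals $H_I(E)$ at
$\eps=0$. The Jacobi angle is smooth where the two diagonal entries differ.
\qed

The invariant set which we shall find is a circle, and we know nothing about
its stability. The next proposition needs no such information.

\begin{prop}
\label{prop:shadow}
Let $K\subset\RR^N$ be compact and nonempty, and let $0<\rho<1$.
Let $G$ be a smooth $\RR^N$-valued map near $\{0\}\times K$ such that
$G_0=G(0,\cdot)$ maps $K$ into $K$.
There are an orbit $y_k=G_0^k(y_0)$ in $K$ and $C>0$ such that, for each small
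$\eps>0$, some sequence $(x_k)$ satisfies
\[ x_{k+1}=G(\eps\rho^k,x_k),\qquad |x_k-y_k|\le C\eps\rho^{k/2}
\qquad(k\ge0). \]
\end{prop}

\proof
Write $L_k=DG_0(y_k)$, and let $\ell_b$ be the Banach space of sequences with
norm $\|z\|_b=\sup_k b^{-k}|z_k|$.
We first choose $y_0$ so that the equation
\begin{equation}
z_{k+1}=L_kz_k+f_k\qquad(k\ge0)
\label{eq:lin}
\end{equation}
has a bounded linear solution operator $S:\ell_\rho\to\ell_{\sqrt\rho}$.
No initial value is imposed.

Let $\Omega$ be the set of sequences $(y_0,Q_0,Q_1,\ldots)$ with $y_0\in K$,
$Q_k$ orthogonal and every $R_k=Q_{k+1}^TL_kQ_k$ upper triangular.
It is nonempty, by successive $QR$ factorizations, and compact.
The shift to $(y_1,Q_1,Q_2,\ldots)$ is a continuous map of $\Omega$, so it has
an ergodic invariant probability measure.
Let $r_k$ be the $i$-th diagonal entry of $R_k$.
By Birkhoff's theorem there is a point of $\Omega$ at which, for all $i$ and
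all integers $M\ge1$, the averages of $\log|r_k|$ and of
$\log\max(|r_k|,1/M)$ converge to the corresponding integrals
$\beta\in[-\infty,\infty)$ and $\beta_M$. Note that $\beta_M\downarrow\beta$.
Fix this point.

Consider the scalar equation $z_{k+1}=r_kz_k+f_k$ with $f\in\ell_a$, and let
$b>a$. If $\beta<\log b$, take $M$ with $\beta_M<\log b$.
For each $\delta>0$ and all $j<k$ we have
$|r_j\cdots r_{k-1}|\le C_\delta e^{(k-j)\beta_M+\delta k}$.
With $\delta$ small, the solution with $z_0=0$ satisfies
$\|z\|_b\le C\|f\|_a$.
If $\beta\ge\log b$, no $r_k$ vanishes and
$|r_k\cdots r_j|\ge C_\delta^{-1}b^{j+1-k}e^{-\delta j}$ for $j\ge k$.
Then
\[ z_k=-\sum_{j\ge k}\frac{f_j}{r_k\cdots r_j} \]
is a solution with the same bound.
In the frames $Q_k$, equation (\ref{eq:lin}) is triangular.
Solving it from the last coordinate to the first, with rates
$\rho=b_0<b_1<\cdots<b_N=\sqrt\rho$, gives $S$.

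Now set $P(z)_k=G(\eps\rho^k,y_k+z_k)-y_{k+1}-L_kz_k$.
On a ball of small radius $R$ in $\ell_{\sqrt\rho}$, Taylor's formula gives
\[ \|P(z)\|_\rho\le C(\eps+R^2),\qquad
\|P(z)-P(z')\|_\rho\le C(\eps+R)\|z-z'\|_{\sqrt\rho}. \]
Take $R$ to be a large constant times $\eps$. For small $\eps$, the map $SP$
is a contraction of this ball, and its fixed point yields $x_k=y_k+z_k$.
\qed

\section{Linear convergence}

We begin with two interlacing clusters, $\{1,3,5\}$ and $\{2,4,6\}$, with
indices taken modulo $6$. Their outer entries form a $3\times3$ matrix with
rows $1,3,5$ and columns $2,4,6$, which we allow to be complex.
Set $c=\sqrt{1-\tau^2}$ and $\gamma=1-2\tau^2$.
The \textit{frozen sweep} visits the pairs in row-cyclic order.
It erases outer pivots, and at the inner pair $\{i,i+2\}$ it transforms the
two rows, or the two columns, by
\[ (r_i,r_{i+2})\longmapsto(c\,r_i-\tau\,r_{i+2},\ \tau\,r_i+c\,r_{i+2}). \]
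The angle has absolute value $\arcsin\tau<\pi/4$.
The \textit{real Gram matrix} of two complex vectors is the real part of their
Hermitian Gram matrix.

\begin{prop}
\label{prop:floquet}
The frozen sweep has a complex eigenvector $Z$ whose eigenvalue has modulus
$\rho$, with the following property. At each inner pivot of the frozen sweep
of $Z$, the real Gram matrix of the two rows or columns has distinct diagonal
entries and is diagonalized by the frozen rotation.
\end{prop}

\proof
Use the stage order with six groups of one index each.
One stage rotates $\{1,3\}$ and $\{4,6\}$, and the next erases $\{1,4\}$,
$\{2,3\}$, $\{5,6\}$. Each following pair of stages is obtained by adding $4$
to all indices. The first pair acts by
\[ Z(x)=\begin{pmatrix}0&x_1&x_2\\ x_3&x_2&0\\ x_4&0&x_3\end{pmatrix}
\longmapsto
\begin{pmatrix}
-\tau x_3&0&c\tau x_1+\gamma x_2\\
0&c\tau x_1+\gamma x_2&\tau^2x_1+2c\tau x_2\\
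x_4&-\tau x_3&0
\end{pmatrix}. \]
After the index $i+4$ is renamed $i$, the result is $Z(Tx)$, where
\[ Tx=(x_4,\ -\tau x_3,\ c\tau x_1+\gamma x_2,\ \tau^2x_1+2c\tau x_2). \]
Let $y$ be a root of $y^2+(\gamma-\tau)y+\tau=0$.
Since $(\gamma-\tau)^2<1<4\tau$, we have $|y|^2=\tau$ and
$2\re y=\tau-\gamma$. Choose $z$ with $z^2=\tau y$ and set
\[ x=\big(2c,\ y-\tau,\ -z(y-\tau)/\tau,\ 2cz\big). \]
Using $2c^2-\gamma=1$ one checks that $Tx=zx$.
Also $|y-\tau|^2=2c^2\tau$ and $|z|^2=\tau^{3/2}$, so that
$|x_3|^2=2c^2\sqrt\tau$.

Rows $1,3$ and columns $4,6$ of $Z(x)$ have the same real Gram matrix
$\Gamma$, and
\begin{gather*}
\Gamma_{11}-\Gamma_{22}=|x_1|^2-|x_3|^2=2c^2(2-\sqrt\tau)>0,\\
\Gamma_{12}=\re(x_1\bar x_2)=-c(\gamma+\tau).
\end{gather*}
The frozen rotation turns the off-diagonal entry into
$\gamma\Gamma_{12}+c\tau(\Gamma_{11}-\Gamma_{22})$, which vanishes by
(\ref{eq:tau}). Since $Tx=zx$, every later rotation meets a positive multiple
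of $\Gamma$. After six stages the indices have their original names and the
matrix has been multiplied by $z^3$, whose modulus is $\rho$.

The Gram matrix at a pivot is not affected by operations with disjoint pivots.
We may therefore rearrange this solution into row-cyclic order, as in Lemma
\ref{lemma:stages}, and take $Z$ to be its value at the start of a sweep.
\qed

The Gram matrices in the proposition are sums of contributions from $\re Z$
and $\im Z$. To produce these sums with real matrices, we couple each cluster
to two others.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:linear}: }
Taking the direct sum with a diagonal matrix only adds trivial steps.
So assume $n=12$, with triple eigenvalues $\nu_1<\nu_2<\nu_3<\nu_4$.
Let $D$ have $\nu_a$ on the cluster $I_a=\{a,a+4,a+8\}$.
The row-cyclic order induces, on any two clusters, the order used in the
frozen sweep. For $|\zeta|=1$ define $E(\zeta)$ by its blocks $E_{ab}$, with
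rows in $I_a$ and columns in $I_b$: put $E_{12}=E_{34}=0$ and
\begin{align*}
E_{13}&=\sqrt{\nu_3-\nu_1}\,\re(\zeta Z),&
E_{14}&=\sqrt{\nu_4-\nu_1}\,\im(\zeta Z),\\
E_{23}&=\sqrt{\nu_3-\nu_2}\,\im(\zeta Z),&
E_{24}&=\sqrt{\nu_4-\nu_2}\,\re(\zeta Z).
\end{align*}

We claim that the limit sweep of $E(\zeta)$ uses the frozen rotations.
Suppose that it has done so up to an inner pivot in $I_a$.
Both nonzero blocks involving $I_a$ have then undergone exactly the part of
the frozen sweep preceding this pivot.
Let $W$ be the image of $\zeta Z$ under that part.
The square roots cancel the denominators in $H_{I_a}$, and so
\[ H_{I_a}=\re(WW^*)\quad(a=1,2),\qquad H_{I_a}=-\re(W^*W)\quad(a=3,4). \]
By Proposition \ref{prop:floquet}, the pivot block of $H_{I_a}$ has distinct
diagonal entries and is diagonalized by the frozen rotation.
Only one angle in $[-\pi/4,\pi/4]$ does this, and the claim follows.

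Hence $K=\{E(\zeta):|\zeta|=1\}$ is a compact set of nonzero regular vectors,
invariant under $F_0/\rho$. Apply Proposition \ref{prop:shadow} to $G=F/\rho$,
which is smooth near $\{0\}\times K$ by Lemma \ref{lemma:limit}.
For $A=\Psi(\eps x_0)$ we get $A_k=\Psi(\eps\rho^kx_k)$.
For small $\eps$ the norms $|x_k|$ are bounded above and away from zero, and
Lemma \ref{lemma:chart} completes the proof.
\qed

\begin{coro}
\label{coro:sweeps}
\begin{enumerate}[(a)]
\item Fix $n\ge12$. As $\delta\to0$, the largest number of sweeps needed to
reach $\off\le\delta$ from a matrix of norm at most $1$ is
$\Theta(\log(1/\delta))$. This remains true if only matrices with simple
spectrum are allowed.
\item Among all orderings of the $n(n-1)/2$ pairs, the proportion for which
the corresponding cyclic method converges exactly linearly on some matrix
tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{coro}

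\proof
The upper bound in (a) is the contraction estimate of \cite{HZ}.
For the lower bound, take the matrix just constructed, with $n-12$ further
simple eigenvalues, and scale it to norm $1/2$.
Every step of its run has $a_{ii}\ne a_{jj}$, so each $A_k$ depends
continuously on the initial matrix near $A$.
Whenever $\off(A_k)>\delta$, the same is true for nearby matrices with simple
spectrum.

For (b), take $\lfloor n/12\rfloor$ disjoint sets of $12$ indices.
A uniformly random ordering induces independent uniform orderings on them,
each of which is row-cyclic with probability $1/66!$.
If one of them is, place the $12\times12$ example on that set.
\qed

\section{Weights}

From now on $\Lambda$ is as in Theorem \ref{theo:open}. For $0\le r\le7$ set
\[ p_r=3r+1,\qquad m_r=3r+2,\qquad q_r=3r+3. \]
Let $G_r=\{p_r,m_r,q_r\}$, except that $G_7$ also contains the indices
$25,\ldots,n$. Subscripts $r$ are read modulo $8$.
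Choose $D$ with $d_{p_r}=d_{q_r}$. The indices $p_r,q_r$ are \textit{double}
and all others are \textit{simple}. When $r$ is understood, we write $p,m,q$
for $p_r,m_r,q_r$ and $p',m',q'$ for $p_{r+1},m_{r+1},q_{r+1}$.

We use the stage order with $g=8$. A stage $t\equiv2r$ is an \textit{own
stage} of $G_r$; it treats $(p,m)$, $(p,q)$ and $(m,q)$, in this order.
If the angle at $(p,q)$ is large, part of $a_{mq}$ moves to the position
$(p,m)$, which has just been visited, and survives for one more sweep.
The weights below measure the effect of this delay.

Set
\[ w=2\lambda^{-7}\approx1.1560,\qquad u=w/\mu\approx0.6179,\qquad
v=(1+\lambda w)/\mu\approx1.2027. \]
The equation $\lambda^{22}=\lambda^6+4$ is equivalent to the last of the
identities
\begin{equation}
\lambda^7w=2,\qquad \mu u=w,\qquad \mu v=1+\lambda w,\qquad \mu=v+\lambda u.
\label{eq:identities}
\end{equation}
Define a symmetric function $f$ on pairs of distinct indices.
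\begin{itemize}
\item Within a group, $f(p,m)=u$, and $f=w$ for all other pairs.
\item For $i\in G_r$ and $j\in G_{r+1}$, $f(i,j)=1$ if $j$ is double and
$f(i,j)=v$ if $j$ is simple.
\item For $i\in G_r$ and $j\in G_{r+s}$ with $2\le s\le6$, $f(i,j)=1.25$ if
both are simple, $f(i,j)=1.01$ if both are double, and $f(i,j)=h_s$ if $i$ is
simple and $j$ is double.
\end{itemize}
The numbers $h_s$, together with bounds to be used shortly, are as follows.
\[ \begin{array}{c|ccccc}
s&2&3&4&5&6\\ \hline
h_s&1.05&1.08&1.11&1.15&1.19\\
\text{lower bound for }\lambda^su&0.72&0.78&0.84&0.91&0.98
\end{array} \]
Notice that $1\le f\le5/4$ on all pairs other than $(p_r,m_r)$.

At any moment of the run, the \textit{weight} of a pair is
$\omega(i,j)=\lambda^Tf(i,j)$, where $T$ is the stage of the next step with
pivot $\{i,j\}$; a step about to be executed counts as next.
A weight changes only when its entry is annihilated, and it is then multiplied
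by $\mu$. During stage $t$ all weights lie between $u\lambda^t$ and
$3\lambda^t$.

The \textit{principal} pairs are, for each $r$, the pairs $(p,m)$ and $(m,q)$
and the nine pairs in $\{p,m,q\}\times\{p',m',q'\}$.

\begin{lemma}
\label{lemma:triangle}
Just before an outer step with pivot $\{i,l\}$, and for $j\ne i,l$,
\[ \omega(i,j)\le\omega(i,l)+\omega(l,j). \]
If $\{i,j\}$ is principal, equality holds exactly when, for some $r$, one of
the following occurs:
\begin{enumerate}[(i)]
\item $i\in\{p,m,q\}$, $l=m'$ and $j=p'$;
\item $i\in\{p,m,q\}$, $l=q'$ and $j=m'$;
\item $i=m$, $l\in\{p',q'\}$ and $j=q$.
\end{enumerate}
\end{lemma}

\proof
Divide all weights by $\lambda^t$, where $t$ is the current stage.
There are five cases.

\smallbreak\noindent\textbf{(a)} \textit{The three indices lie in different
groups.}
The pairs $\{i,j\}$ and $\{l,j\}$ are next treated, in some order, after $x$
and $x+y$ stages, where $x,y\ge1$ and $x+y\le7$.
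If $\{i,j\}$ comes first, use $\frac54\lambda^x<1+\lambda^x$.
If it comes second and $y\le5$, then $\frac54\lambda^{x+y}<1+\lambda^x$,
because
\[ \tfrac54\lambda^y-\lambda^{-x}\le
\lambda^5\big(\tfrac54-\lambda^{-7}\big)<0.995. \]
If it comes second and $y=6$, then $x=1$. The groups of $i$ and $j$ are then
adjacent and those of $i$ and $l$ are two apart. So it suffices to note that
$\lambda^7v<2.085<1.01+\lambda$.

\smallbreak\noindent\textbf{(b)} \textit{They lie in the same group.}
If the pivot is $(p,m)$, the two other weights equal $w$.
Otherwise $(p,m)$ has been treated and has weight $\mu u=w$.
All three weights then lie in $[w,\mu w]$, and $\mu<2$.

\smallbreak\noindent\textbf{(c)} \textit{Only $i$ and $l$ share a group.}
The pairs $\{i,j\}$ and $\{l,j\}$ are next treated in the same stage, at most
seven stages later. Their weights differ by at most $\lambda^7/4<u$.

In these three cases the inequality is strict.

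\smallbreak\noindent\textbf{(d)} \textit{Only $i$ and $j$ share a group $G_r$.}
The left side is at most $\lambda^7w=2$, and each term on the right is at
least $1$. Equality means that $l\in G_{r+1}$, that $l$ is double, that
$\{i,j\}\ne\{p,m\}$, and that $\{l,j\}$ is still to be treated in this stage,
that is, $i<j$. For a principal pair this is (iii).

\smallbreak\noindent\textbf{(e)} \textit{$i\in G_r$ and $j,l\in G_{r+s}$, with
$1\le s\le7$.}
If $j>l$, the pair $\{i,j\}$ is still to be treated in this stage, and
$5/4<1+u$. If $j<l$, the inequality reads
\[ \mu f(i,j)\le f(i,l)+\lambda^sf(j,l). \]
Suppose first that $f(j,l)=w$. For $s\ge2$ we have
$\frac54\mu<2.34<1+\lambda^2w$. For $s=1$ we use $\mu v=1+\lambda w$.
Equality then holds exactly when $j$ is simple and $l$ is double, which gives
(ii).

Suppose now that $(j,l)=(p_{r+s},m_{r+s})$. For $s=1$ we have the equality
$\mu=v+\lambda u$, which gives (i). For $s=7$ we have $f(i,j)=f(i,l)\le v$ and
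$(\mu-1)v<1.06<\lambda^7u$. For $2\le s\le6$ we need
$\mu h_s\le1.25+\lambda^su$ when $i$ is simple and
$1.01\mu\le h_{8-s}+\lambda^su$ when $i$ is double.
Both follow from the table and $\mu<1.871$.
\qed

\begin{lemma}
\label{lemma:inner}
Just before the inner step $(p,q)$ of stage $t$, we have
$\omega(p,j)=\omega(q,j)$ for all $j\ne p,q$. This common weight is
$\lambda^{t+1}$ for $j\in\{p',q'\}$, and is at least
$w\lambda^t>\lambda^{t+1}$ for all other $j$.
\end{lemma}

\proof
For $j\in G_r$ both weights are $w\lambda^t$; for $j=m$ this uses $\mu u=w$.
For $j\in G_{r+s}$ with $1\le s\le7$, both are $\lambda^{t+s}f(p,j)$.
Finally, $\lambda<w<\min(\lambda v,\lambda^2)$.
\qed

\section{An open set of slow orbits}

We fix a small $\eta>0$ and then take $\eps>0$ small.
Implied constants may depend on $D$ and $\eta$, but not on $\eps$ or on the
stage. Set
\[ \eta_t=\eta\,(1-\tfrac12\lambda^{-t}),\qquad e_t=\eps^{\eta\lambda^t/2}. \]
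For every weight $\omega$ occurring in stage $t$, the product
$(\eta_{t+1}-\eta_t)\omega$ is bounded below by a positive constant.
Passing from $\eta_t$ to $\eta_{t+1}$ in an exponent of $\eps$ therefore
absorbs any constant factor.

We specify the matrix $B_0\in\Mm_\Lambda$ at the start of stage $0$ by its
outer entries. Those which are not principal are zero.
For each $r$, put $a_{pm}=\eps^{\omega(p,m)}$, $a_{mq}=\eps^{\omega(m,q)}$ and
\begin{equation}
\begin{pmatrix}
a_{pp'}&a_{pq'}&a_{pm'}\\ a_{qp'}&a_{qq'}&a_{qm'}\\ a_{mp'}&a_{mq'}&a_{mm'}
\end{pmatrix}
=\begin{pmatrix}X\cos\psi&-X\sin\psi&Y\\ x\cos\psi&-x\sin\psi&y\end{pmatrix}.
\label{eq:block}
\end{equation}
Here $x=\eps^{\omega(p,p')}$, $y=\eps^{\omega(p,m')}$,
$X=x\,(-\sin\frac\pi8,\cos\frac\pi8)^T$ and $Y=y\,(0,1)^T$.
We take $\psi=0$ if $r=3,7$, in which case the rotation $(p',q')$ is about to
occur in stage $0$, and $\psi=\pi/8$ otherwise.

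\begin{lemma}
\label{lemma:upper}
At the start of stage $t\ge0$ all off-diagonal entries satisfy
\begin{equation}
|a_{ij}|<\eps^{(1-\eta_t)\omega(i,j)}.
\label{eq:upper}
\end{equation}
During the stage the same bounds hold up to a constant factor.
\end{lemma}

\proof
The outer entries of $B_0$ are at most $\eps^{\omega(i,j)}$ in absolute value.
Initially $\omega(p,q)=\mu\,\omega(p,m)<2\omega(p,m)$ and $\omega(p,q)\le2$,
while the other weights in rows $p,q$ are at least $1$.
Hence $a_{pq}=O(\eps^{\omega(p,q)})$ by (\ref{eq:schur}), and (\ref{eq:upper})
holds for $t=0$.

Bounds of the form $a_{ij}=O(\eps^{(1-\eta_t)\omega(i,j)})$ survive an outer
step by (\ref{eq:outer}) and Lemma \ref{lemma:triangle}.
They survive an inner step by Lemma \ref{lemma:inner}.
The only weight which increases is that of the entry made zero.
A stage has a bounded number of steps, and at its end the constant is absorbed
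by passing to $\eta_{t+1}$.
\qed

Call a change in an entry of weight $\omega$ \textit{negligible} if it is
$O(\eps^{(1+2\eta)\omega})$. Up to a common factor, the weights take only
finitely many configurations. So there is $\delta>0$ such that, in every
strict case of Lemma \ref{lemma:triangle}, the right side is at least
$1+\delta$ times the left. Moreover $|E|=O(\eps^{(1-\eta)u\lambda^t})$ during
stage $t$. For small $\eta$, formula (\ref{eq:outer}) and Lemma
\ref{lemma:upper} now give the following rule.

\medbreak\noindent
\textit{Apart from negligible changes, a principal entry $a_{ij}$ is modified
only by its annihilation, by inner rotations, and by the addition of
$a_{il}a_{lj}/(d_i-d_l)$ in cases (i), (ii) and (iii).}
\medbreak

Inner rotations mix principal entries only with principal entries.
Cases (i)--(iii) for $G_r$ occur in the stages congruent to $2r+1$, which we
call the \textit{renewals} of $G_r$. At the end of each renewal we record
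\[ X=\binom{a_{pp'}}{a_{qp'}},\quad Y=\binom{a_{pm'}}{a_{qm'}},\quad
x=a_{mp'},\quad y=a_{mm'},\quad b=a_{mq}, \]
and at the end of each own stage we record $a=a_{pm}$.
The values used to define $B_0$ serve as initial records.
A record is \textit{large at stage $t$} if its norm is at least
$\eps^{(1+\eta_t)\omega}$, where $\omega$ is the weight of its entries when
recorded. It is then large at all later stages. A negligible change in a large
record which is in use at stage $t$ is a relative error $O(e_t)$.

\begin{prop}
\label{prop:lower}
Every record made in stage $t$ is large at stage $t+1$.
Every inner step has $a_{pp}\ne a_{qq}$, and its angle satisfies
$\pi/16<|\theta|<3\pi/16$.
\end{prop}

\proof
We use induction on the stage, and also keep track of two directions.
We show that a vector $Y$ recorded in stage $t+1$ makes an angle $O(e_t)$ with
the vertical axis, and that each $X$ is parallel to $(-\sin\chi,\cos\chi)^T$
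with $\big||\chi|-\pi/8\big|<\pi/32$.
The initial records are large at stage $0$ and have such directions.
Each record is used within eight stages, so only boundedly many negligible
changes intervene. Their constants come from Lemma \ref{lemma:upper} and do
not grow during the induction.

Let $t$ be an own stage of $G_r$, and let $X,Y,x,y,b$ be the records from its
renewal in stage $t-7$. After that renewal the entries $a_{iq'}$,
$i\in\{p,m,q\}$, were negligible, by the rule above.
In stage $t-6$ the columns $p',q'$ were rotated by an angle $\psi$ with
$\pi/16<|\psi|<3\pi/16$.
So (\ref{eq:block}) holds, up to negligible errors, just before the step
$(p,q)$ of stage $t$. For $t<8$ the same is true by the choice of $B_0$.

By Lemmas \ref{lemma:inner} and \ref{lemma:upper}, and since $\eta$ is small,
the columns $p',q'$ dominate the sum in (\ref{eq:schur}):
\[ \begin{pmatrix}a_{pp}&a_{pq}\\ a_{pq}&a_{qq}\end{pmatrix}
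=d_p\,\mathrm{Id}+\frac{XX^T}{d_{p'}-d_p}+O(e_t|X|^2). \]
As $\cos2\chi$ is bounded away from zero, $a_{pp}\ne a_{qq}$ and
$\theta=\chi+O(e_t)$. The step multiplies $X$ and $Y$ by
\[ R=\begin{pmatrix}\cos\theta&\sin\theta\\ -\sin\theta&\cos\theta
\end{pmatrix}, \]
and $RX$ makes an angle $O(e_t)$ with the vertical axis.
Since $a_{pm}=0$ before the step, the new record of this entry is
$a=b\sin\theta\,(1+O(e_t))$. It has the same weight as $b$, and so it is large
at stage $t+1$.

Stage $t+1$ is a renewal. Let $a',b'$ be the current records of $a_{p'm'}$ and
$a_{m'q'}$. Cases (i), (ii) and (iii) give, respectively, the new records
\begin{align*}
X^+&=\frac{a'}{d_p-d_{m'}}\,RY,& x^+&=\frac{a'}{d_m-d_{m'}}\,y,\\
Y^+&=-\frac{b'\sin\psi}{d_p-d_{p'}}\,RX,&
y^+&=-\frac{b'\sin\psi}{d_m-d_{p'}}\,x,\\
b^+&=\frac{x\,(RX)_2}{d_m-d_{p'}},&&
\end{align*}
each with relative error $O(e_t)$. In the last formula, the contributions of
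$p'$ and $q'$ carry the factors $\cos^2\psi$ and $\sin^2\psi$.
In norm, each right side is comparable to a product of two large records,
and by Lemma \ref{lemma:triangle} their weights add up to the weight of the
left side. The new records are therefore large at stage $t+2$.

The vector $Y^+$ is vertical up to an angle $O(e_t)$, as required.
Since $Y$ was vertical up to $O(e_{t-8})$, the vector $X^+$ is parallel to
$(\sin\theta,\cos\theta)^T$ up to the same error. Thus
\[ \chi^+=-\chi+O(e_{t-8}). \]
The sum $\sum_{t\ge-8}e_t$ tends to $0$ with $\eps$. So $|\chi|$ stays within
$\pi/32$ of its initial value $\pi/8$, which closes the induction.
\qed

\noindent{\bf Proof of Theorem \ref{theo:open}: }
Execute from $B_0$ the steps of nonnegative stage in row-cyclic order, and let
$A^\circ$ be the matrix at the start of sweep $0$.
By Lemma \ref{lemma:stages}, $B_8$ is obtained from $A^\circ$ by finitely many
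steps, and by Proposition \ref{prop:lower} each of them has
$a_{ii}\ne a_{jj}$. These steps define a continuous map near $A^\circ$.
Choose an open neighborhood $\Uu\subset\Mm_\Lambda$ of $A^\circ$ so small that
the image of every $A\in\Uu$ satisfies (\ref{eq:upper}) for $t=8$, and differs
from $B_8$ by less than $\eps^{2\omega(i,j)}$ in each off-diagonal entry.
Replacing $B_8$ by this image is one more negligible change.
Lemma \ref{lemma:upper} and Proposition \ref{prop:lower} therefore hold, from
stage $8$ on, for the run of every $A\in\Uu$.

For such a run, Lemma \ref{lemma:upper} bounds all entries from above, and
Proposition \ref{prop:lower} bounds $|a_{pm}|$ from below. So
$\log(1/\off(B_t))$ lies between two positive multiples of $\lambda^t$ for
$t\ge8$. Lemma \ref{lemma:stages} gives the estimate in (a), as
$\lambda^8=\mu$. A bound $\off(A_{k+1})\le C\off(A_k)^2$ would force
$\log(1/\off(A_k))$ to grow at least like $2^k$, which is impossible because
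$\mu<2$.

The matrix $V_{k+1}V_k^T$ is the product of the rotations of one sweep.
The outer angles tend to zero. The eight inner rotations act on disjoint
coordinate planes, with angles between $\pi/16$ and $3\pi/16$ in absolute
value. So $V_{k+1}V_k^T$ does not tend to the identity, proving (b).
\qed

\section{Conclusion}

The ultimate rate of the row-cyclic method depends on where equal eigenvalues
sit on the limiting diagonal. If they are consecutive, convergence is
quadratic (\cite{Hari91}). If the clusters are broken but do not interlace,
the order is at least $\sqrt2$ per sweep (Proposition \ref{prop:sqrt}), and it
may be less than $2$ on an open subset of $\Mm_\Lambda$ (Theorem
\ref{theo:open}). If clusters interlace, convergence may be linear (Theorem
\ref{theo:linear}). By Corollary \ref{coro:sweeps}, for $n\ge12$ no
superlinear estimate can hold with constants independent of the spectral gaps.

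We do not claim that the dimensions $12$ and $24$ are minimal.
Two questions remain open: whether linear convergence can occur on an open
subset of some $\Mm_\Lambda$, and whether in large dimension there is a cyclic
ordering which, without sorting, converges quadratically on every matrix.

\begin{thebibliography}{99}

\bibitem{BP} Barreira, L. and Pesin, Ya. B.,
Lyapunov exponents and smooth ergodic theory,
Univ. Lecture Ser. 23, AMS, Providence, 2002.

\bibitem{FH} Forsythe, G. E. and Henrici, P.,
The cyclic Jacobi method for computing the principal values of a complex
matrix, Trans. Amer. Math. Soc. 94, 1--23, 1960.

\bibitem{GV} Golub, G. H. and Van Loan, C. F.,
Matrix computations, 4th ed., Johns Hopkins University Press, Baltimore, 2013.

\bibitem{Hansen} Hansen, E. R.,
On cyclic Jacobi methods, J. Soc. Indust. Appl. Math. 11, 448--459, 1963.

\bibitem{Hari91} Hari, V.,
On sharp quadratic convergence bounds for the serial Jacobi methods,
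Numer. Math. 60, 375--406, 1991.

\bibitem{Hari25} Hari, V.,
Global and quadratic convergence of the block Jacobi method for Hermitian
matrices under the de Rijk pivot strategy,
Electron. Trans. Numer. Anal. 63, 83--128, 2025.

\bibitem{Henrici} Henrici, P.,
On the speed of convergence of cyclic and quasicyclic Jacobi methods for
computing eigenvalues of Hermitian matrices,
J. Soc. Indust. Appl. Math. 6, 144--162, 1958.

\bibitem{HZ} Henrici, P. and Zimmermann, K.,
An estimate for the norms of certain cyclic Jacobi operators,
Linear Algebra Appl. 1, 489--501, 1968.

\bibitem{vK} van Kempen, H. P. M.,
On the quadratic convergence of the special cyclic Jacobi method,
Numer. Math. 9, 19--22, 1966.

\bibitem{LP} Luk, F. T. and Park, H.,
On parallel Jacobi orderings, SIAM J. Sci. Statist. Comput. 10, 18--26, 1989.

\bibitem{Masc} Mascarenhas, W. F.,
On the convergence of the Jacobi method for arbitrary orderings,
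SIAM J. Matrix Anal. Appl. 16, 1197--1209, 1995.

\bibitem{Oseledets} Oseledets, V. I.,
A multiplicative ergodic theorem. Lyapunov characteristic numbers for
dynamical systems, Trans. Moscow Math. Soc. 19, 197--231, 1968.

\bibitem{Schonhage} Sch\"onhage, A.,
Zur Konvergenz des Jacobi-Verfahrens, Numer. Math. 3, 374--380, 1961.

\bibitem{W62} Wilkinson, J. H.,
Note on the quadratic convergence of the cyclic Jacobi process,
Numer. Math. 4, 296--300, 1962.

\bibitem{W68} Wilkinson, J. H.,
Almost diagonal matrices with multiple or close eigenvalues,
Linear Algebra Appl. 1, 1--12, 1968.

\end{thebibliography}
\end{document}
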